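\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title{Random $k$-SAT and the Limits of On-line Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Achlioptas version of random $k$-SAT, an on-line rule is offered $l$ random clauses at each step and must keep one. For every fixed $l\ge 2$ we determine, up to a factor independent of $k$, the largest density at which a rule can keep the formula satisfiable. With two choices it is $\Theta(4^k/k)$. In general it is $l^{O(1)}\,2^{(k-1)l}/k$, uniformly in $k,l\ge2$. The upper bound holds for all rules. The lower bound is attained by a memoryless rule whose formulae can be solved in linear time.

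These results answer two questions of Dani, D\'iaz, Hayes and Moore. They complete the proof that two choices raise the threshold for every $k$, and they show that two on-line choices fall short of two off-line choices by a factor of order exactly $k$.
\end{abstract}

\section{Introduction}

Since Erd\H{o}s and R\'enyi located the birth of the giant component \cite{ER}, thresholds have been a main theme in the study of random structures. The best known example in computer science is random $k$-SAT, where a conjunction of $rn$ random clauses on $n$ variables passes abruptly from satisfiable to unsatisfiable as $r$ crosses a value $r_k$. Friedgut \cite{Fri} showed that the transition is sharp. Its location is $r_2=1$ for $k=2$ \cite{CR,Goe}. That it converges as $n\to\infty$ was proved for large $k$ by Ding, Sly and Sun \cite{DSS}, and for all $k$ in a recent preprint of Carenini \cite{Car}. The first moment gives $r_k\le 2^k\ln 2$, and this is correct up to an additive $O(k)$ \cite{AP}.

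Achlioptas asked whether a threshold moves when each random edge of a growing graph may be picked from two candidates. Bohman and Frieze \cite{BF} showed that the giant component can be postponed in this way. Sinclair and Vilenchik \cite{SV} brought the question to satisfiability and delayed the $2$-SAT threshold with two choices. Perkins \cite{Per} was the first to delay the threshold for each fixed $k\ge3$, using five choices for $3\le k\le 6$ and three for $k\ge7$. His rule favors positive literals, and his analysis shortens each chosen clause to a $2$-clause.

The strongest earlier results that we know of are due to Dani, D\'iaz, Hayes and Moore \cite{DDHM}. By taking the clause with the most positive literals out of $l$, they reach a density asymptotic to $2^{kl/2}/2$ as $k\to\infty$, and they show that three choices raise the threshold for every $k$. With two choices they reach density $1.203$ for $2$-SAT. By numerical integration of differential equations they also find that two choices raise the threshold for $3\le k\le 25$, and for $k\le 50$ in the conference version. Chatterjee \cite{Cha} has since shown that three choices suffice for $k\ge 6$ under a rule that is invariant under a global change of sign.

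Dani et al.\ asked whether two choices suffice for all $k$. They also asked how far two choices can go. A player who sees all the pairs in advance can reach the $2k$-SAT threshold \cite{SV}, which is about $4^k\ln 2$. Can an on-line rule come close, or is it limited to $O(2^{ck})$ for some $c<2$?

Our contributions are as follows.
\begin{enumerate}
\item We give a two-choice rule that keeps the formula satisfiable up to density $4^k/(24k)$. This is above $r_k$ for all $k\ge7$.
\item We prove that no two-choice rule gets past $2\cdot 4^k/k$.
\item For all $k,l\ge2$ we show that the optimal density is $2^{(k-1)l}/k$, up to a factor polynomial in $l$ alone.
\item We raise the two-choice bound for $2$-SAT from $1.203$ to $1.25$.
\end{enumerate}

\section*{Notation}

The variables are $x_1,\dots,x_n$, and $\overline w$ is the negation of the literal $w$. We identify a $k$-clause with the pair $(S,\tau)$, where $S$ is its set of $k$ distinct variables and $\tau\in\{0,1\}^S$ is the one pattern that falsifies it. Thus an assignment $\sigma$ violates $(S,\tau)$ exactly when its restriction $\sigma_S$ equals $\tau$. A \emph{solution} is a satisfying assignment. A variable of a satisfiable formula is \emph{frozen} if all solutions give it the same value.

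The parameters $k$ and $l$ are fixed as $n\to\infty$, and whp means with probability $1-o(1)$. Numbers of steps are rounded down. Entropy is measured with natural logarithms, and $z_+=\max\{z,0\}$. Throughout,
\[
q=2^{-(k-1)l},\qquad Q=\frac1{kq}=\frac{2^{(k-1)l}}{k}.
\]

\section{On-line Choice: The Model}

We use the model of \cite{SV,Per}. The formula $\Phi_0$ is empty. In step $t$:
\begin{enumerate}
\item $l$ clauses are drawn uniformly from the $2^k\binom nk$ possibilities, independently of each other and of the past.
\item A rule selects one of them, and $\Phi_t$ is the conjunction of that clause with $\Phi_{t-1}$.
\end{enumerate}
The rule may use $n$, the current candidates, the whole history, private randomness and unlimited computation. It does not see future candidates. Define
\[
r^*(k,l)=\sup\{r:\text{ for some $l$-choice rule, $\Phi_{rn}$ is satisfiable whp}\}.
\]

\section{Results}

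Our main result bounds the optimal density over the whole range of both parameters.

\begin{thm}\label{MainThm}
For all $k\ge2$ and $l\ge2$,
\[
\frac{1}{\min\{3l,\,4\sqrt{kl}\}}\cdot\frac{2^{(k-1)l}}{k}
\;\le\; r^*(k,l)\;\le\;
800(\ln l)^2\cdot\frac{2^{(k-1)l}}{k}.
\]
Below the lower bound, a rule that looks only at the current candidates produces a formula for which a linear-time algorithm finds a solution whp. Above the upper bound, every rule produces an unsatisfiable formula whp.
\end{thm}

In particular, $r^*(k,l)=\Theta_l(2^{kl}/k)$ for each fixed $l$. For each fixed $k$ we get $r^*(k,l)^{1/l}\to2^{k-1}$ as $l\to\infty$. With two choices the constants can be improved.

\begin{thm}\label{TwoThm}
For all $k\ge2$,
\[
\max\left\{\frac1{24},\frac{k-2}{16(k-1)}\right\}\frac{4^k}{k}\;\le\; r^*(k,2)\;\le\;2\cdot\frac{4^k}{k}.
\]
\end{thm}

For small $k$ and $l$ these explicit lower bounds can be weaker than those of \cite{DDHM}. For $2$-SAT we analyze the same rule more closely.

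\begin{thm}\label{TwoSatThm}
With two choices, a $2$-SAT formula can be kept satisfiable whp for $1.25n$ steps.
\end{thm}

\begin{cor}
For every $k\ge2$ we have $r^*(k,2)>r_k$.
\end{cor}

Indeed, $4^k/(24k)>2^k\ln2$ for $k\ge7$, and Theorem \ref{TwoSatThm} covers $k=2$. The four cases $3\le k\le6$ are taken from \cite{DDHM}, and we do not reprove them. The three theorems do not depend on that paper.

\section{On-line versus Off-line Choice}

Off-line, a tuple of $l$ clauses acts as a single clause of length $kl$, so the threshold is about $2^{kl}\ln2$. Theorem \ref{MainThm} says that an on-line rule loses a factor $k$ and a further factor of roughly $2^l$. We describe the two causes informally before giving the proofs.

The factor $k$ comes from entropy. While there are many more than $e^{n/k}$ solutions, they display many patterns on a random set of $k$ variables. Each candidate is then fairly likely to destroy some of them, and the rule must commit before it knows which solutions will last. So the number of solutions falls quickly to $e^{O(n/k)}$. Only the last $O(n/k)$ units of entropy can be spent at the off-line rate of about $2^{-kl}$ per step.

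The factor $2^l$ comes from freezing. If a positive fraction of the variables is frozen, a step soon arrives in which the frozen values falsify every candidate. The rule must therefore keep at least \emph{two} patterns alive on almost every set of $k$ variables. This replaces $2^{-k}$ by $2\cdot2^{-k}$ for each candidate.

\section{Proofs}

Theorems \ref{MainThm} and \ref{TwoThm} follow from three lemmas.

\begin{lem}\label{LowerLem}
Let $k,l\ge 2$ and
\[
I=\min\left\{1,\ \frac2{k-2},\ \frac{e}{\sqrt{k(l-1)}}\right\},
\]
where the middle term is omitted if $k=2$. There is a memoryless rule such that, for every $r<Q/(l(k-1)I)$, a linear-time algorithm finds a solution of $\Phi_{rn}$ whp.
\end{lem}

\begin{lem}\label{EntropyLem}
Let $k,l\ge2$, $a_0\ge0$ and
\[
r>\frac{2^{kl}}k\int_{a_0}^\infty\big((1+a)e^{-a}\big)^{l-1}\,da .
\]
Under every rule, whp $\Phi_{rn}$ has fewer than $e^{a_0n/k}$ solutions.
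\end{lem}

\begin{lem}\label{FreezeLem}
Let $k,l\ge2$ and $r\ge800(\ln l)^2Q$. Under every rule, $\Phi_{rn}$ is unsatisfiable whp.
\end{lem}

Using the first term of $I$ for $k\le4$ and the second for $k\ge4$, we have $(k-1)I\le3$. The third term gives $l(k-1)I\le e\sqrt{2kl}\le4\sqrt{kl}$. Lemmas \ref{LowerLem} and \ref{FreezeLem} now give Theorem \ref{MainThm}.

For the lower bound in Theorem \ref{TwoThm}, put $l=2$ in Lemma \ref{LowerLem} and use $(k-1)I\le3$ or $I\le2/(k-2)$. For the upper bound, put $l=2$ and $a_0=0$ in Lemma \ref{EntropyLem}. The integral equals $2$, and the conclusion is that there are no solutions.

\subsection{The rule}

As in \cite{Per}, we shorten each chosen clause to two literals and solve the resulting $2$-SAT formula. The new ingredient is to rank all $2n$ literals, so that one positive literal can be preferred to another. Give the literals the \emph{heights}
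\[
y(x_i)=\frac12+\frac{2i-1}{4n},\qquad y(\overline x_i)=\frac12-\frac{2i-1}{4n}.
\]
These are the midpoints of $2n$ equal subintervals of $[0,1]$, and $y(\overline w)=1-y(w)$. The \emph{core} of a clause is the disjunction of its two highest literals, and its \emph{score} is the sum of their heights. The rule is:
\begin{itemize}
\item Select the candidate with the largest score, taking the first in case of a tie.
\end{itemize}
Let $\Psi$ be the conjunction of the cores of the first $m=\lfloor rn\rfloor$ selected clauses. These cores are independent and identically distributed. Any solution of $\Psi$ solves $\Phi_m$, and if there is one it can be found in linear time \cite{APT}.

Let $F$ be the distribution function of the sum of the two largest of $k$ independent uniform points of $[0,1]$. These two points have density $k(k-1)y_2^{k-2}$ on $0\le y_2\le y_1\le1$. Dropping the constraint $y_1\le1$ gives, for $0\le z\le2$,
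\begin{equation}\label{FEQ}
F(z)\le k(k-1)\int_0^{z/2}y^{k-2}(z-2y)\,dy=2^{1-k}z^k.
\end{equation}
Rounding the $k$ points to the nearest heights produces distinct variables with probability $1-O(1/n)$, and on that event it produces a uniform clause. So a uniform clause has score at most $z$ with probability $F(z)+O(1/n)$.

Fix two literals on distinct variables, with heights $y$ and $y'$. They form the core of at most $(2n\min\{y,y'\})^{k-2}/(k-2)!$ clauses. For this core to be selected, some candidate must have it and the other $l-1$ must score at most $y+y'$. Hence it is selected in a given step with probability at most
\begin{equation}\label{KernelEQ}
\frac{f(y,y')+o(1)}{(2n)^2},\qquad
f(y,y')=lk(k-1)\min\{y,y'\}^{k-2}F(y+y')^{l-1},
\end{equation}
uniformly over the pair.

The \emph{implication graph} of $\Psi$ has the literals as vertices, and has edges $\overline w\to w'$ and $\overline{w'}\to w$ for each clause $w\vee w'$. If $\Psi$ is unsatisfiable, some strongly connected component contains a literal and its negation \cite{APT}. We use the bicycles of Chv\'atal and Reed \cite{CR}, in a form that makes their clauses distinct.

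\begin{defn}
A bicycle of length $t\ge2$ is a walk $u\to w_1\to\dots\to w_t\to v$ in the implication graph such that $w_1,\dots,w_t$ are on distinct variables, $u$ and $v$ are literals on these variables, and $v\ne w_1$.
\end{defn}

The $t+1$ clauses of a bicycle are distinct: the literal $w_1$ occurs only in the first, and the last contains $\overline w_t$, which occurs in none of the $t-1$ distinct middle clauses.

Every unsatisfiable $\Psi$ has a bicycle. To see this, take a strongly connected component $K$ containing a complementary pair, and a longest path $w_1\to\dots\to w_t$ in $K$ on distinct variables. Then $t\ge2$. Choose edges $u\to w_1$ and $w_t\to v$ in $K$. By maximality, $u$ and $v$ are on variables of the path, so we are done unless $v=w_1$. In that case the path closes to a cycle. The cycle contains no complementary pair, so some edge leads from it to another vertex of $K$. Rotate the path to end at the tail of this edge, and take its head as the new $v$.

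The next proposition is a criterion of the kind proved by Mossel and Sen \cite{MS} for two types of literal, and by Hladk\'y and Savick\'y \cite{HS} for general kernels. Our sampling model is slightly different, so we include the short proof.

\begin{prop}\label{TestProp}
Suppose that $h$ is positive and continuous on $[0,1]$ and that
\[
\frac12\int_0^1f(y,1-y')h(y')\,dy'\le\lambda h(y)\qquad\text{for all }y\in[0,1].
\]
If $r\lambda<1$, then $\Psi$ is satisfiable whp.
\end{prop}

\begin{proof}
Let $P(w,w')$ be $m$ times the probability that a step selects the core $\overline w\vee w'$. Put $\tilde h(w)=h(y(\overline w))$, and fix $\rho$ with $r\lambda<\rho<1$. By (\ref{KernelEQ}) we have $P(w,w')=O(1/n)$. By (\ref{KernelEQ}) and uniform convergence of Riemann sums, for large $n$,
\[
\sum_{w'}P(w,w')\tilde h(w')\le\rho\,\tilde h(w)\qquad\text{for all }w.
\]
Iterating gives
\[
\sum_{w_1,\dots,w_t}\ \prod_{i=1}^{t-1}P(w_i,w_{i+1})\le2n\,\frac{\max h}{\min h}\,\rho^{t-1}.
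\]
Distinct clauses must arrive in distinct steps. By a union bound over these steps, a given bicycle is present with probability at most the product of $P$ over its edges. There are at most $(2t)^2$ choices of $u$ and $v$, so the expected number of bicycles is $O(n^{-1})\sum_t t^2\rho^{t-1}=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LowerLem}]
Put $d=y-y'$ and $c=y+y'-1$. The numbers $y$ and $1-y'$ have sum $1+d$ and minimum $(1+d-|c|)/2$. With $N=k(l-1)$, equations (\ref{FEQ}) and (\ref{KernelEQ}) give
\[
\tfrac12f(y,1-y')\le lk(k-1)q\,(1+d-|c|)^{k-2}(1+d)^N.
\]
Take $h(y)=e^{(k-2+N)y}$. Since $0\le1+d-|c|\le e^{d-|c|}$,
\[
\tfrac12f(y,1-y')\frac{h(y')}{h(y)}\le lk(k-1)q\cdot e^{-(k-2)|c|}\cdot\big((1+d)e^{-d}\big)^N.
\]
Each of the last two factors is at most $1$. The integral over $y'$ of the first is at most $2/(k-2)$ when $k\ge3$. That of the second is at most
\[
\int_0^\infty z^Ne^{N(1-z)}\,dz=\frac{e^NN!}{N^{N+1}}\le\frac e{\sqrt N}.
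\]
So Proposition \ref{TestProp} applies with $\lambda=lk(k-1)qI=l(k-1)I/Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TwoSatThm}]
For $k=l=2$ the kernel is
\[
\tfrac12f(y,1-y')=2F(1+d)=1+2d-d|d|.
\]
Write $T$ for the corresponding integral operator, in the coordinate $s=y-\frac12$. Integration gives
\begin{align*}
T1&=1+\tfrac32s-\tfrac23s^3, &
Ts&=-\tfrac{13}{96}+\tfrac14s^2-\tfrac16s^4,\\
Ts^2&=\tfrac1{12}+\tfrac5{48}s-\tfrac1{15}s^5, &
Ts^3&=-\tfrac{19}{960}+\tfrac1{32}s^2-\tfrac1{30}s^6.
\end{align*}
The function $h=1+\frac{35}{18}s+\frac8{15}s^2-\frac56s^3$ is positive for $|s|\le\frac12$. On that interval,
\begin{align*}
\tfrac45h-Th&=\tfrac{41}{17280}-\tfrac{481}{14400}s^2+\tfrac{35}{108}s^4+\tfrac8{225}s^5-\tfrac1{36}s^6\\
&\ge0.002-0.04s^2+0.25s^4\;\ge\;0.0004.
\end{align*}
Thus Proposition \ref{TestProp} applies with some $\lambda<4/5$, and we may take $r=5/4$.
\end{proof}

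\subsection{The loss of entropy}

We will apply one counting argument to two kinds of object, so we state it in general. Let $\cF$ be a finite set of objects, each of which \emph{excludes} some set of clauses. An object \emph{survives} a sequence of steps if it excludes none of the selected clauses. For a nonempty $\cG\subseteq\cF$, let $V_\cG(C)$ be the fraction of $\cG$ that excludes the clause $C$, and put
\[
a(\cG)=\frac kn\ln|\cG|,\qquad
v(\cG)=\E\min_{i\le l}V_\cG(C_i)=\int_0^1\Pr[V_\cG(C)>t]^l\,dt .
\]
Here $C,C_1,\dots,C_l$ are independent uniform clauses. Whatever the rule does, the expected fraction of $\cG$ destroyed in one step is at least $v(\cG)$.

\begin{prop}\label{DriftProp}
Let $\varphi:[0,\infty)\to(0,\infty)$ be nondecreasing and independent of $n$. Suppose that $v(\cG)\ge\varphi(a(\cG))$ for all nonempty $\cG\subseteq\cF$. If $a_0\ge0$ and
\[
r>r_0:=\frac1k\int_{a_0}^\infty\frac{da}{\varphi(a)},
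\]
then whp fewer than $e^{a_0n/k}$ objects survive the next $rn$ steps. This holds uniformly over $\cF$, the rule and the history before those steps.
\end{prop}

\begin{proof}
Let $\cF_t$ be the set of survivors after $t$ steps. If $\cF_t\ne\emptyset$, let
\[
Y_t=\frac{\min_iV_{\cF_t}(C_i)}{\varphi(a(\cF_t))},
\]
where the $C_i$ are the candidates in step $t+1$. Otherwise let $Y_t=1$. Then $0\le Y_t\le\max\{1,1/\varphi(0)\}$, and $Y_t$ has conditional mean at least $1$ given the first $t$ steps. By Azuma's inequality, with $m=\lfloor rn\rfloor$, whp $\sum_{t<m}Y_t>r_0n$.

If $\cF_{t+1}\ne\emptyset$, then $\ln|\cF_t|-\ln|\cF_{t+1}|\ge\min_iV_{\cF_t}(C_i)$. As $\varphi$ is nondecreasing, this gives
\[
Y_t\le\frac nk\int_{a(\cF_{t+1})}^{a(\cF_t)}\frac{da}{\varphi(a)}.
\]
Summing over $t$, we see that $|\cF_m|\ge e^{a_0n/k}$ forces $\sum_{t<m}Y_t\le r_0n$.
\end{proof}

We also need the inequality of Han and Shearer \cite{Han,CGFS}: if $\sigma$ is a random element of $\{0,1\}^n$, then the average of the entropy $H(\sigma_S)$ over all $k$-sets $S$ is at least $(k/n)H(\sigma)$.

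\begin{proof}[Proof of Lemma \ref{EntropyLem}]
Take $\cF=\{0,1\}^n$, and let each assignment exclude the clauses it violates. The function $e^a/(1+a)$ is increasing for $a\ge0$. By Proposition \ref{DriftProp} it is therefore enough to prove that
\begin{equation}\label{RateEQ}
v(\cG)\ge2^{-kl}\left(\frac{e^a}{1+a}\right)^{l-1},\qquad a=a(\cG).
\end{equation}
Let $\sigma$ be uniform in $\cG$, so that $V_\cG(S,\tau)=\Pr[\sigma_S=\tau]$. Write $V=V_\cG(C)$ for a uniform clause $C$. Since $\E V=2^{-k}$, the function $\psi(t)=2^k\Pr[V>t]$ is a probability density on $(0,1)$, and $v(\cG)=2^{-kl}\int\psi^l$. By the Han--Shearer inequality,
\[
\int_0^1\psi(t)\ln\frac1t\,dt=2^k\,\E\Big[V+V\ln\frac1V\Big]=1+\E_SH(\sigma_S)\ge1+a.
\]
Compare $\psi$ with the density $\beta t^{\beta-1}$, where $\beta=1/(1+a)$. Relative entropy is nonnegative, so
\[
\int\psi\ln\psi\ge\ln\beta+(1-\beta)\int_0^1\psi(t)\ln\frac1t\,dt\ge a-\ln(1+a).
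\]
Jensen's inequality for the measure $\psi(t)\,dt$ gives $\int\psi^l\ge\exp\big((l-1)\int\psi\ln\psi\big)$, and (\ref{RateEQ}) follows.
\end{proof}

\subsection{Freezing}

It remains to prove Lemma \ref{FreezeLem}. We will describe objects that witness the presence of many unfrozen variables. Each of them excludes two clauses on most $k$-sets. Proposition \ref{DriftProp} will then show that all these witnesses die out. Set
\[
b=(1-l^{-1/k})n,\qquad b_0=\frac n{kl^2}.
\]
Then $b_0\le n/(2k)\le b\le(n/k)\ln l$. A uniform $k$-set misses a given set of at least $b$ variables with probability at most $(1-b/n)^k=1/l$.

Until the final proof, fix a nonempty set $\Sigma$ of at most $e^{2n/k}$ assignments, any two of which differ in fewer than $b$ variables. We take $n$ large in terms of $k$ and $l$.

\begin{defn}
A chain is a tuple $(\sigma;D_1,\dots,D_J)$ with $\sigma\in\Sigma$ and $J\le l^3$, where the blocks $D_j$ are disjoint nonempty sets of at most $b$ variables each, and
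\[
|D_1\cup\dots\cup D_{J-1}|<b\le|U|,\qquad U=D_1\cup\dots\cup D_J .
\]
If a $k$-set $S$ meets $U$, let $D_j$ be the first block that it meets and put $M(S)=S\cap D_j$. Such a set $S$ is good if $|D_j|>b_0$ or $|M(S)|=1$. Sets that miss $U$ are not good.

The chain excludes the clause $(S,\sigma_S)$ for every $S$. For good $S$ it also excludes $(S,\tau)$, where $\tau$ is $\sigma_S$ with the variables of $M(S)$ flipped.
\end{defn}

Note that $|U|\le2b$ for every chain.

\begin{prop}\label{WitnessProp}
Let $\Phi$ be a satisfiable formula whose solutions all lie in $\Sigma$. If at least $b$ variables of $\Phi$ are not frozen, then some chain excludes no clause of $\Phi$.
\end{prop}

\begin{proof}
List the solutions as $\sigma,\sigma^1,\sigma^2,\dots$. Let the \emph{layer} $A_i$ consist of the variables on which $\sigma^i$ differs from $\sigma$ while $\sigma^1,\dots,\sigma^{i-1}$ agree with $\sigma$. The layers partition the unfrozen variables, and each has size less than $b$. If $A_i$ is the first layer to meet $S$, then $\sigma^i_S$ is $\sigma_S$ with $S\cap A_i$ flipped.

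Start from the sequence of nonempty layers, and merge two consecutive sets as long as some such pair has total size at most $b_0$. Let $D_1,\dots,D_J$ be the shortest initial segment of the resulting sequence that covers at least $b$ variables. Any two consecutive blocks have total size more than $b_0$, so
\[
J\le2b/b_0+2\le2l^2\ln l+2\le l^3.
\]
We have therefore constructed a chain.

A block of size more than $b_0$ is a single layer. So in both cases of the definition of a good set $S$, the set $M(S)$ is the intersection of $S$ with the first layer that it meets. Hence every clause excluded by the chain is violated by some solution of $\Phi$, and cannot belong to $\Phi$.
\end{proof}

\begin{prop}\label{GoodProp}
Fix a chain and a set $L$ of variables, and let $S$ be a uniform $k$-set. Then
\begin{align}
\Pr[S\text{ is good}]&\ge1-2/l,\label{GoodEQ}\\
\Pr[S\text{ is good and }M(S)\cap L\ne\emptyset]&\ge\frac{k\,|U\cap L|}{8l^2n}.\label{HitEQ}
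\end{align}
\end{prop}

\begin{proof}
Let $R_j$ be the set of variables outside $D_1\cup\dots\cup D_{j-1}$. Then $|R_j|>l^{-1/k}n\ge n/\sqrt l$, and $\Pr[S\subseteq R_j]\ge1/l-o(1)\ge1/(2l)$. For $x\in D_j$, let $E_x$ be the event that $x\in S\subseteq R_j$. We have
\[
\Pr[E_x]=\frac k{|R_j|}\Pr[S\subseteq R_j]\ge\frac k{2ln}.
\]
Given $E_x$, the expected number of other variables in $S\cap D_j$ is at most $k|D_j|/|R_j|$. This is at most $\sqrt l\ln l\le l$ for every block, and at most $1/l$ if $|D_j|\le b_0$.

Suppose that $|D_j|\le b_0$. Let $X_j=|S\cap D_j|$ if $S\subseteq R_j$, and $X_j=0$ otherwise. By Markov's inequality, $\Pr[X_j\ge2\mid E_x]\le1/l$ for $x\in D_j$. Summing over $x$ gives $\E[X_j\1_{X_j\ge2}]\le\E X_j/l$, and so
\[
\Pr[X_j\ge2]\le\frac{\Pr[X_j=1]}{2(l-1)}\le\frac{\Pr[X_j=1]}l.
\]
The events $\{X_j=1\}$ are disjoint. Thus $S$ meets $U$ and fails to be good with probability at most $1/l$. It misses $U$ with probability at most $1/l$, and (\ref{GoodEQ}) follows.

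For $x$ in a block of any size, Markov's inequality shows that, given $E_x$, with probability at least $1/2$ the set $S$ is good and $|M(S)|\le2l$. Summing over $x\in U\cap L$,
\[
\E\big[\,|M(S)\cap L|\ ;\ S\text{ good},\ |M(S)|\le2l\,\big]\ge\frac{k\,|U\cap L|}{4ln}.
\]
Dividing by $2l$ gives (\ref{HitEQ}).
\end{proof}

A union bound over chains would lose a factor $\ln k$, because of the number of choices for $U$. The next proposition avoids this loss by showing that large families of chains are destroyed quickly.

\begin{prop}\label{ChainProp}
Let $a_1=14(\ln l)^2+2\ln l+35$. Every nonempty family $\cG$ of chains satisfies
\[
v(\cG)\ge\frac q8\exp\left(\frac{(a(\cG)-a_1)_+}{2\ln l}\right).
\]
\end{prop}

\begin{proof}
Suppose first that all chains in $\cG$ have the same assignment $\sigma$. Write $V=V_\cG(C)$ for a uniform clause $C$. By (\ref{GoodEQ}) we have $\E V\ge2^{1-k}(1-1/l)$, and Jensen's inequality gives $v(\cG)\ge(\E V)^l\ge q/4$. So
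\[
g:=4v(\cG)/q\ge1.
\]
We will bound $|\cG|$ in terms of $g$. Let $p_x$ be the fraction of chains in $\cG$ for which $x\in U$. For $0<t\le1$, put
\[
L_t=\{x:p_x\le t\},\qquad\mu(t)=\sum_{x\in L_t}p_x\le2b.
\]
If $\tau$ differs from $\sigma_S$ at some $x\in L_t$, then only chains with $x\in U$ can exclude $(S,\tau)$, and hence $V_\cG(S,\tau)\le t$. Averaging (\ref{HitEQ}) over $\cG$ with $L=L_t$ therefore gives
\[
\E[V\1_{V\le t}]\ge2^{-k}\,\frac{k\,\mu(t)}{8l^2n}.
\]
In the other direction, H\"older's inequality and $g/t\ge1$ give
\[
\E[V\1_{V\le t}]\le\int_0^t\Pr[V>u]\,du\le t^{1-1/l}v(\cG)^{1/l}
\le2^{1-k}\,t\,(g/t)^{1/l}\le2^{1-k}\sqrt{gt}.
\]
Thus $\mu(t)\le16l^2(n/k)\sqrt{gt}$. Splitting the following integral at $z=\ln(l^4g)$, we obtain
\[
\sum_xp_x\ln\frac1{p_x}=\int_0^\infty\mu(e^{-z})\,dz\le2b\ln(l^4g)+\frac{32n}k.
\]

A chain in $\cG$ is determined by labeling each variable with the index of its block, or with $0$ if it is outside $U$. For a uniform chain in $\cG$, the label of $x$ has entropy at most $p_x\ln(e/p_x)+p_x\ln l^3$. By subadditivity of entropy and $b\le(n/k)\ln l$,
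\[
a(\cG)\le2(\ln l)\ln(el^7g)+32=a_1-3+2(\ln l)\ln g.
\]
Since also $g\ge1$, this proves that
\begin{equation}\label{FiberEQ}
v(\cG)\ge\frac q4\exp\left(\frac{(a(\cG)+3-a_1)_+}{2\ln l}\right).
\end{equation}

For a general family $\cG$, split it into classes $\cG_\sigma$ according to the assignment. A minimum of averages is at least the average of the minima, so
\[
v(\cG)\ge\sum_\sigma\frac{|\cG_\sigma|}{|\cG|}\,v(\cG_\sigma).
\]
At least half of $\cG$ lies in classes of size at least $|\cG|/(2|\Sigma|)$. For large $n$ these classes have $a(\cG_\sigma)\ge a(\cG)-3$. Applying (\ref{FiberEQ}) to them completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{FreezeLem}]
We run the process in four stages, conditioning in each on the earlier ones. We are done if the formula becomes unsatisfiable at any point.

\emph{Stage 1: few solutions.} For $a\ge2$ we have $(1+a)e^{-a}\le3e^{-2}<1/2$, so
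\[
\int_2^\infty\big((1+a)e^{-a}\big)^{l-1}da\le2^{2-l}\cdot4e^{-2}<3\cdot2^{-l}.
\]
By Lemma \ref{EntropyLem}, whp at most $e^{2n/k}$ solutions remain after $3Qn$ steps.

\emph{Stage 2: small diameter.} Take two of these solutions that differ in at least $b$ variables. A uniform clause is violated by at least one of them with probability at least $2^{-k}(2-1/l)$. This happens for all $l$ candidates with probability at least $q(1-\frac1{2l})^l\ge q/2$. The expected number of such pairs that survive $9Qn$ further steps is at most
\[
e^{4n/k}(1-q/2)^{\lfloor9Qn\rfloor}=O(e^{-n/(2k)}).
\]
So whp the set $\Sigma$ of solutions at the end of this stage has the size and diameter assumed above.

\emph{Stage 3: frozen variables.} Let $\cF$ be the set of all chains for this $\Sigma$. Apply Proposition \ref{DriftProp} with $a_0=0$ and the function supplied by Proposition \ref{ChainProp}. Here $r_0=8(a_1+2\ln l)Q$, so whp no chain survives the next $(8a_1+16\ln l+1)Qn$ steps. If the formula is still satisfiable, Proposition \ref{WitnessProp} shows that more than $n-b=l^{-1/k}n$ of its variables are frozen.

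\emph{Stage 4: a contradiction.} The frozen values falsify a uniform clause with probability at least $2^{-k}/(2l)$. In each step they therefore falsify all $l$ candidates with probability bounded below by a positive constant independent of $n$. Whp this happens within $Qn$ further steps, and the formula is then unsatisfiable.

Since $\ln l\ge\ln2$, the total number of steps is at most
\[
\big(112(\ln l)^2+32\ln l+294\big)Qn\le800(\ln l)^2Qn.\qedhere
\]
\end{proof}

\section{Discussion and Open Problems}

Two gaps remain in our description of $r^*(k,l)$. The first is the leading constant. With two choices, our bounds differ by a factor that tends to $32$ as $k\to\infty$. Both arguments give something away: the rule ignores the formula built so far, and Proposition \ref{DriftProp} charges only $V$ for a step that costs $-\ln(1-V)$.

\begin{question}
Does $k4^{-k}r^*(k,2)$ converge as $k\to\infty$, and to what limit?
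\end{question}

The second gap is the power of $l$. The bounds in Theorem \ref{MainThm} differ by a factor $O(l\ln^2l)$ uniformly in $k$, and by $O(\sqrt l\,\ln^2l)$ for fixed $k$.

\begin{question}
For fixed $k$, is $r^*(k,l)$ of order $2^{(k-1)l}/\sqrt l$ as $l\to\infty$, or can a rule with memory do better?
\end{question}

Finally, for each fixed $l\ge2$, our rule and a $2$-SAT solver come within a constant factor of what any rule can achieve with unlimited computation. We do not know whether efficiency costs anything at all in this model.

\begin{question}
For every $r<r^*(k,l)$, is there a polynomial-time rule for which a solution of $\Phi_{rn}$ can be found whp in polynomial time?
\end{question}

\end{document}
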